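\documentclass[12pt,letterpaper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,natbib,epigraph}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}{Lemma}[section]
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Range}{Range}

\begin{document}

\title{Disclosure Games with Large Evidence Spaces:\\ A Least Squares Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{jiang} that characterizes the sender's value function in truth-leaning equilibria of disclosure games with countably many pieces of evidence. A separating hyperplane gives each sender type a signed weight. Among types with a common payoff, an equilibrium strategy is one under which the weights cancel at every message, and such a strategy is found by minimizing a sum of squares. The proof uses no transfinite induction, no fixed point theorem, and no matching or flow theorem. It also dispenses with the descending chain condition on the technology of disclosure. A further short argument shows that an equilibrium always exists.

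\medskip
\noindent\textsc{JEL Codes:} C72, D82, D83
\end{abstract}

\epigraph{\itshape Simplify, simplify.}{---Henry David Thoreau, \textit{Walden}}

\section{Introduction}\label{sec1}

A party who holds unfavorable evidence would like to be mistaken for one who does not. A fund manager with a poor early record, for example, may show only her recent returns and pass for the manager of a younger and better fund. But each report can support only so much imitation. As more weak managers use it, investors discount it more heavily. In equilibrium, the weak managers must be spread over the reports available to them so that no report is discounted too much or too little.

Finding such an arrangement is the main difficulty in solving a \emph{disclosure game}. \citet[Theorem 1]{jiang} states that three conditions on a function $V$ are necessary and sufficient for it to be the sender's value function in a truth-leaning equilibrium, and that they determine $V$. The theorem covers countably infinite evidence spaces and receivers whose action is a nonlinear function of their belief. Its sufficiency part is approached there by assigning messages to types successively, tracking the receiver's posteriors, and applying Zorn's lemma. We prove the theorem, in the same generality, by assigning all types with a given payoff at once.

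\subsection{Preview of results}

The proof has two ingredients. First, for each action $x$, we give the sender types signed weights such that a pool of types induces an action above $x$, equal to $x$, or below $x$ according as its total weight is positive, zero, or negative. Necessity and uniqueness then follow by adding up weights.

Second, we let the types of negative weight choose messages so as to minimize the sum of the squared weights of the resulting pools. At a minimum, any such type that can reach a pool of positive weight uses only pools of positive weight. One inequality then shows that there is no such pool, and a second shows that every pool has weight zero. This proves sufficiency. The argument is the same for finite and infinite evidence spaces.

The same weights show that a function satisfying the three conditions always exists. Hence every game in the model has an equilibrium, which removes the hypothesis on minimal elements from \citet[Theorem 4]{jiang}. This result is not used in the proof of the characterization.

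\subsection{Related literature}

The study of verifiable disclosure goes back to \citet{grossman}, \citet{milgrom}, and \citet{dye}. Truth-leaning equilibrium is due to \citet{hkp}, who work with finitely many types. \citet{rappoport} characterizes receiver optimal outcomes with finitely many types, and \citet{gt} study finite games through partitions of types into coalitions. The closest paper is \citet{jiang}, which contains the only earlier argument we know for the countable case. We take from it, and from \citet{hkp}, the description of on-path and off-path messages. Our uniqueness proof is a shortened form of Jiang's. The main departure is in sufficiency, where the original induction also has a gap (see Section \ref{sec3.1}).

Our tools have precedents. Linear representations of functions with the betweenness property appear in \citet{dekel} and, as identification functions, in \citet{steinwart}. Matching and flow arguments have been applied to finite evidence problems by \citet{sher}, who uses maximum flows, and in early versions of \citet{hkp}, which use Hall's marriage theorem. The statement of our pooling lemma is a form of the theorems of \citet{gale} and \citet{strassen}; see \citet{gm} for countable partial orders. We prove it directly. The idea of balancing a flow by minimizing a sum of squares is known in finite settings \citep{fujishige,dpsv}, and \citet{gonczarowski} obtain the fractional marriage theorem from a related load balancing game. Our version leaves the capacity of messages unconstrained and lets types leave probability unassigned, so that countable spaces require no truncation or tightness argument. Finally, the existence proof adapts the threshold-by-threshold construction of isotonic regressions, as in \citet{jmz}. None of these results is assumed below.

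\subsection{Outline of the paper}

Section \ref{sec2} describes the model. Section \ref{sec3} works through an example and states the results. Section \ref{sec4} concludes. The appendix contains the complete proofs.

\section{Disclosure Games}\label{sec2}

The model is that of \citet{jiang}, with one assumption removed.

\subsection{Evidence and messages}

The state lies in $\Omega=\{\omega_1<\dots<\omega_N\}$, and $\omega_n$ has prior probability $\pi_n>0$. In state $\omega_n$, the sender (she) draws her evidence, or \emph{type}, from a distribution $F_n$ on a finite or countable set $E$. Every type has positive probability $F(e)=\sum_n\pi_nF_n(e)$.

The \emph{technology of disclosure} is a reflexive and transitive relation $\precsim$ on $E$. Type $e$ can send message $m\in E$ if and only if $m\precsim e$. Jiang also requires every descending sequence to be eventually constant up to equivalence. We do not need this requirement.

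\subsection{Payoffs}

The receiver (he) sees the message and chooses a real number, which is also the sender's payoff. His preferences matter only through his unique optimal action $\phi(\mu)$ at each belief $\mu\in\Delta(\Omega)$. The function $\phi$ is continuous and has two further properties.
\begin{description}
\item[(Monotonicity)] $\phi(\mu)>\phi(\mu')$ whenever $\mu\neq\mu'$ and $\mu$ first-order stochastically dominates $\mu'$.
\item[(In-betweenness)] Whenever $\phi(\mu)>\phi(\mu')$ and $0<t<1$, we have $\phi(\mu)>\phi(t\mu+(1-t)\mu')>\phi(\mu')$.
\end{description}
It follows that $\phi$ is constant on any segment whose endpoints have the same value.\footnote{Let $\phi(\mu)=\phi(\mu')$, and suppose that a point $\rho$ between them has $\phi(\rho)>\phi(\mu)$. The midpoint $\rho'$ of $\mu$ and $\rho$ satisfies $\phi(\mu')<\phi(\rho')<\phi(\rho)$. Since $\rho$ lies strictly between $\rho'$ and $\mu'$, this contradicts in-betweenness. The case $\phi(\rho)<\phi(\mu)$ is symmetric.} Hence the sets $\{\phi>x\}$ and $\{\phi<x\}$ are convex.

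\subsection{Notation}

A \emph{pool} is a function $\lambda:E\to[0,1]$ that is not identically zero. The belief $\nu(\lambda)$ and the action $\xi(\lambda)$ induced by a pool are
\[
\nu_n(\lambda)=\frac{\sum_e\lambda(e)\pi_nF_n(e)}{\sum_e\lambda(e)F(e)},\qquad \xi(\lambda)=\phi(\nu(\lambda)).
\]
We identify a nonempty set of types with its indicator function, and a type with the corresponding singleton. Thus $\xi(e)$ is the \emph{face value} of $e$.

A set $L\subset A$ is a \emph{lower set in} $A$ if it contains every $e'\in A$ such that $e'\precsim e$ for some $e\in L$. An \emph{upper set in} $A$ is the complement in $A$ of a lower set. Both may be empty. A \emph{lower contour set} is a nonempty lower set.

\subsection{Equilibrium}

A strategy $\sigma$ gives each type $e$ a probability distribution $\sigma(\cdot|e)$ on $\{m:m\precsim e\}$. A message is \emph{on path} if some type sends it with positive probability. A \emph{(truth-leaning) equilibrium} consists of a strategy $\sigma$, beliefs $\mu:E\to\Delta(\Omega)$, and actions $\mathbf a=\phi\circ\mu$ with the following properties.
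\begin{description}
\item[(Sender optimality)] If $\sigma(m|e)>0$, then $m$ maximizes $\mathbf a$ among the messages feasible for $e$.
\item[(Truth-leaning)] If $e$ is itself such a maximizer, then $\sigma(e|e)=1$.
\item[(Beliefs)] If $m$ is on path, then $\mu(m)=\nu(\sigma(m|\cdot))$. Otherwise, $\mu(m)=\nu(m)$.
\end{description}
The sender's \emph{value function} in the equilibrium is $V(e)=\max_{m\precsim e}\mathbf a(m)$.

\section{Equilibrium Characterization}\label{sec3}

\subsection{An illustrative example}\label{sec3.1}

Let the states $0$ and $1$ be equally likely, and let $\phi$ be the posterior probability of state $1$. There are two good types $g_1,g_2$ and two bad types $b_1,b_2$, distributed as in Table \ref{table1}. Apart from telling the truth, $b_1$ can send $g_1$ or $g_2$, and $b_2$ can send $g_1$. The good types have no choice.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
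\begin{tabular}{c|cccc}
 & $g_1$ & $g_2$ & $b_1$ & $b_2$\\ \hline
$F_1$ & $1/8$ & $1/8$ & $3/8$ & $3/8$\\
$F_2$ & $3/8$ & $3/8$ & $1/8$ & $1/8$\\
$\xi$ & $3/4$ & $3/4$ & $1/4$ & $1/4$\\
weight & $1$ & $1$ & $-1$ & $-1$
\end{tabular}
\caption{Evidence and weights at the action $1/2$}\label{table1}
\end{table}

A pool induces the action $1/2$ exactly when its total weight is zero. Suppose that $b_2$ sends $g_1$, and that $b_1$ sends $g_1$ with probability $t$ and $g_2$ otherwise. The pools at $g_1$ and $g_2$ then have weights $-t$ and $t$. The sum of squares is smallest at $t=0$, and this gives an equilibrium in which every type receives $1/2$.

The example also shows why we do not fix the types' messages one after another. If $b_1$ is considered first, sending her to $g_1$ keeps the actions at $g_1$ and $g_2$ weakly above $1/2$. But it leaves no room for $b_2$, whose arrival would lower the action at $g_1$ to $5/12$.\footnote{In the terms of the sufficiency proof in \citet[Lemma A.3]{jiang}, this assignment is a candidate pair on $\{g_1,g_2,b_1\}$ that has no extension to $E$. In the version we consulted, the extension step draws messages from a set $Q$ that is not restricted to those feasible for the new type. Here it would assign $g_2$ to $b_2$. The theorem itself is correct, as we show.}

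\subsection{Main results}

\begin{thm}[\citealp{jiang}]\label{thm1}
For $V:E\to\mathbb R$, there is an equilibrium with value function $V$ if and only if:
\begin{enumerate}
\item $V(e')\le V(e)$ whenever $e'\precsim e$;
\item $\xi(V^{-1}(x))=x$ for each $x\in\Range(V)$;
\item $\xi(L)\ge x$ for each $x\in\Range(V)$ and each lower contour set $L$ in $V^{-1}(x)$.
\end{enumerate}
No two distinct functions satisfy these conditions.
\end{thm}

In terms of weights, condition 2 says that the types with payoff $x$ have total weight zero. Condition 3 then says that no upper set of these types has positive weight. To see why this suffices, consider the messages whose pools still have positive weight at the least squares minimum. The types who can send one of them form an upper set, and the bad types in that set already send nothing else. If any such message existed, this upper set would have positive weight.

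Theorem \ref{thm1} leaves open whether its conditions can be met. They always can.

\begin{thm}[Existence]\label{thm2}
Every disclosure game described in Section \ref{sec2} has an equilibrium.
\end{thm}

The value function is obtained by choosing, for each $x$, a lower set in $E$ of least total weight at the action $x$. These sets grow with $x$, and $V(e)$ is the threshold at which $e$ enters them.

\section{Conclusion}\label{sec4}

In a truth-leaning equilibrium, types whose evidence is worse than their payoff must exactly offset types whose evidence is better. Once this requirement is written in terms of signed weights, the characterization of the value function reduces to summation and a least squares problem on each payoff level. Neither the characterization nor existence requires anything of the technology of disclosure beyond reflexivity and transitivity.

\appendix
\numberwithin{equation}{section}

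\section{Proofs}

\subsection{Preliminaries}

We use the separating hyperplane theorem in finite dimensions, and the fact that a lower semicontinuous function attains its minimum on a nonempty closed subset of a countable power of $[0,1]$. All series below converge absolutely. We write $w(S)=\sum_{e\in S}w(e)$ and $\sigma(S|e)=\sum_{m\in S}\sigma(m|e)$, and $\sgn$ takes the values $-1$, $0$, and $1$.

\begin{lmm}[Weights]\label{weights}
For every $x\in\mathbb R$, there is an absolutely summable $w_x:E\to\mathbb R$ such that, for every pool $\lambda$,
\[
\sgn\sum_{e}\lambda(e)w_x(e)=\sgn\big(\xi(\lambda)-x\big).
\]
\end{lmm}

\begin{proof}
It suffices to find an affine function $h$ on $\Delta(\Omega)$ with $\sgn h=\sgn(\phi-x)$. Indeed, $w_x(e)=F(e)h(\nu(e))$ is then absolutely summable, and $\sum_e\lambda(e)w_x(e)=h(\nu(\lambda))\sum_e\lambda(e)F(e)$.

Let $C^+=\{\phi>x\}$ and $C^-=\{\phi<x\}$. If $C^-$ is empty, let $h$ be the affine function that agrees with $\phi-x$ at the point masses $\delta_1,\dots,\delta_N$. By monotonicity, $h$ and $\phi-x$ are both positive away from $\delta_1$, and they agree at $\delta_1$. The case of empty $C^+$ is symmetric.

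Otherwise, separate these two disjoint convex sets by a nonconstant affine $h$, with $h\ge0$ on $C^+$ and $h\le0$ on $C^-$. Both sets are open in $\Delta(\Omega)$, so $h$ cannot vanish identically on either. Choose $\mu^\pm\in C^\pm$ with $h(\mu^+)>0>h(\mu^-)$. If $\mu\in C^+$, then $(1-t)\mu+t\mu^-\in C^+$ for small $t>0$, which forces $h(\mu)>0$. Likewise, $h<0$ on $C^-$. If $\phi(\mu)=x$, in-betweenness gives $(1-t)\mu+t\mu^\pm\in C^\pm$ for all $t\in(0,1)$. Letting $t\to0$ yields $h(\mu)=0$.
\end{proof}

Let $x\in\Range(V)$ and $A=V^{-1}(x)$. By Lemma \ref{weights}, conditions 2 and 3 at $x$ say that $w_x(A)=0$ and that $w_x(L)\ge0$ for all lower sets $L$ in $A$. Taking complements, they are equivalent to
\begin{equation}\label{balance}
w_x(A)=0\quad\text{and}\quad w_x(U)\le0\ \text{ for all upper sets $U$ in $A$.}
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}

Lemma \ref{necessity} proves necessity. Lemmas \ref{pooling} and \ref{sufficiency} prove sufficiency, and Lemma \ref{uniqueness} proves uniqueness.

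\begin{lmm}[Necessity]\label{necessity}
The value function $V$ of any equilibrium satisfies conditions 1--3.
\end{lmm}

\begin{proof}
Condition 1 follows from transitivity. If $\sigma(m|e)>0$, then
\[
V(e)=\mathbf a(m)\le V(m)\le V(e).
\]
So $\mathbf a(m)=V(m)=V(e)$, and truth-leaning gives $\sigma(m|m)=1$. In particular, if $\sigma(e|e)<1$, then $e$ is off path. By truth-leaning, such a type has $\xi(e)=\mathbf a(e)<V(e)$.

Let $L$ be a lower set in $A=V^{-1}(x)$. Every $m\in L$ is either off path or induces the action $x$, and in both cases $\sum_e\sigma(m|e)w_x(e)=0$. Types in $L$ send only messages in $L$, and types outside $A$ send none of them. Summing over $m\in L$ therefore gives
\[
w_x(L)=-\sum_{e\in A\setminus L}\sigma(L|e)\,w_x(e).
\]
A type $e\in A\setminus L$ with $\sigma(L|e)>0$ has $\sigma(e|e)<1$, so $\xi(e)<x$ and $w_x(e)<0$. Thus $w_x(L)\ge0$, with equality when $L=A$.
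\end{proof}

\begin{lmm}[Pooling]\label{pooling}
Let $A\subset E$ and $w=w_x$ satisfy \eqref{balance}. Put $G=\{e\in A:w(e)\ge0\}$ and $B=A\setminus G$. Then each $e\in B$ can be given a probability distribution $\sigma(\cdot|e)$ on $\{m\in G:m\precsim e\}$ so that the \emph{surplus}
\[
s(m)=w(m)+\sum_{e\in B}\sigma(m|e)\,w(e)
\]
is zero for every $m\in G$.
\end{lmm}

\begin{proof}
Consider all $\sigma\in[0,1]^{B\times G}$ such that $\sigma(m|e)=0$ unless $m\precsim e$, and $\sigma(G|e)\le1$ for all $e\in B$. This set contains $0$. It is closed in the product topology, because the last inequality holds if and only if it holds for all finite partial sums. Each $s(m)$ is continuous in $\sigma$, being a uniformly convergent series. Hence
\[
J(\sigma)=\sum_{m\in G}s(m)^2
\]
is lower semicontinuous. It is finite, since $\sum_{m\in G}|s(m)|\le\sum_{e\in A}|w(e)|$. Fix a minimizer $\sigma$, and let
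\[
P=\{m\in G:s(m)>0\},\qquad U=\{e\in A:m\precsim e\text{ for some }m\in P\}.
\]
Then $U$ is an upper set in $A$ that contains $P$.

We claim that $\sigma(P|e)=1$ for every $e\in B\cap U$. If not, $e$ either leaves some probability unassigned or puts some on a message $m'$ with $s(m')\le0$. Move a little of this probability to a message $m\in P$ with $m\precsim e$. This lowers $s(m)$ by a small $\varepsilon>0$ and, in the second case, raises $s(m')$ by $\varepsilon$. The change in $J$ is at most $-2\varepsilon s(m)+2\varepsilon^2$. This is negative for small $\varepsilon$, contradicting minimality.

Types in $B\setminus U$ cannot send messages in $P$. Since $P\subset G\cap U$ and $w\ge0$ on $G$, the claim gives
\[
\sum_{m\in P}s(m)=w(P)+w(B\cap U)\le w(U)\le0.
\]
So $P$ is empty, and $s\le0$ on $G$. Consequently,
\[
0\ge\sum_{m\in G}s(m)=w(G)+\sum_{e\in B}\sigma(G|e)\,w(e)\ge w(G)+w(B)=0.
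\]
Both inequalities are therefore equalities. The first gives $s(m)=0$ for all $m\in G$. Since $w<0$ on $B$, the second gives $\sigma(G|e)=1$ for all $e\in B$.
\end{proof}

\begin{lmm}[Sufficiency]\label{sufficiency}
Any $V$ satisfying conditions 1--3 is the value function of an equilibrium.
\end{lmm}

\begin{proof}
On each level set $A=V^{-1}(x)$, let the types in $G$ tell the truth and the types in $B$ play as in Lemma \ref{pooling}. This defines a strategy $\sigma$ whose set of on-path messages is $O=\{m:\xi(m)\ge V(m)\}$. Define $\mu$ as the condition on beliefs requires, and let $\mathbf a=\phi\circ\mu$.

If $m\in O$ and $V(m)=x$, then $\sum_e\sigma(m|e)w_x(e)=s(m)=0$, so $\mathbf a(m)=V(m)$ by Lemma \ref{weights}. If $m\notin O$, then $\mathbf a(m)=\xi(m)<V(m)$. By condition 1, every $m\precsim e$ thus has $\mathbf a(m)\le V(m)\le V(e)$. The messages that $e$ sends lie in $O$ and in her own level set, so they yield exactly $V(e)$. Hence sender optimality holds, and $V$ is the value function. Finally, the truth is optimal for $e$ only if $e\in O$, in which case $\sigma(e|e)=1$.
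\end{proof}

\begin{lmm}[Uniqueness]\label{uniqueness}
At most one function satisfies conditions 1--3.
\end{lmm}

\begin{proof}
Suppose that $V$ and $W$ both do, and that $x=V(e)>W(e)=y$ for some $e$. Consider the nonempty set $S=\{V\ge x\}\cap\{W\le y\}$.

Each nonempty $T=S\cap V^{-1}(z)$ is a lower set in $V^{-1}(z)$, because $W$ is non-decreasing. So $\xi(T)\ge z\ge x$, and $w_x(T)\ge0$. Summing over $z$ gives $w_x(S)\ge0$, that is, $\xi(S)\ge x$.

Each nonempty $T=S\cap W^{-1}(z)$ is an upper set in $W^{-1}(z)$, because $V$ is non-decreasing. By \eqref{balance}, $\xi(T)\le z\le y$, so $w_y(T)\le0$. Summing over $z$ gives $\xi(S)\le y$, which contradicts $y<x$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\begin{proof}
By Theorem \ref{thm1}, it is enough to construct a function satisfying conditions 1--3. The lower sets in $E$ form a closed subset of $\{0,1\}^E$, on which $L\mapsto w_x(L)$ is continuous. For each $x\in\mathbb R$, let $L_x$ be a minimizer. If $K$ is a lower set in $E$, so are $L_x\cup K$ and $L_x\cap K$. Comparing them with $L_x$ and using Lemma \ref{weights}, we obtain
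\begin{equation}\label{cut}
\xi(K\setminus L_x)\ge x\qquad\text{and}\qquad\xi(L_x\setminus K)\le x,
\end{equation}
each whenever the set in question is nonempty.

If $x<y$, then $L_x\subset L_y$, since otherwise \eqref{cut} gives $y\le\xi(L_x\setminus L_y)\le x$. Taking $K=\emptyset$ and $K=E$ shows that $L_x=\emptyset$ for $x<\min\phi$ and $L_x=E$ for $x>\max\phi$. Thus
\[
V(e)=\inf\{x:e\in L_x\}
\]
is real-valued. It satisfies condition 1 because each $L_x$ is a lower set. Moreover, $\{V<x\}\subset L_x\subset\{V\le x\}$ for all $x$.

Fix $x\in\Range(V)$, and put $A=V^{-1}(x)$ and $Z=\{V<x\}$. Let $L$ be a lower contour set in $A$. Then $Z$ and $Z\cup L$ are lower sets in $E$. For $z<x<y$, \eqref{cut} gives
\[
\xi\big((Z\cup L)\setminus L_z\big)\ge z\qquad\text{and}\qquad\xi(L_y\setminus Z)\le y.
\]
As $z\uparrow x$ and $y\downarrow x$, these two sets decrease to the nonempty sets $L$ and $A$, respectively. By countable additivity and the continuity of $\phi$, we get $\xi(L)\ge x\ge\xi(A)$. This proves condition 3, and the choice $L=A$ proves condition 2.
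\end{proof}

\end{document}
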